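\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\der}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Ambient metrics and vanishing Ricci invariants]{Ambient metrics for
spacetimes with vanishing trace-free Ricci invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

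\begin{abstract}
We find the Fefferman-Graham ambient metric and the obstruction tensor
explicitly, in every dimension, for all Lorentzian metrics of constant scalar
curvature whose trace-free Ricci tensor has vanishing scalar differential
invariants. These include the $pp$-waves and all other spacetimes with
vanishing scalar curvature invariants. The formulae extend to a class of
metrics in any signature. They contain terms quadratic in the Ricci tensor,
and examples show that these cannot be omitted. For the Kundt metrics in
our class we also construct exact solutions without assuming analyticity.
\end{abstract}
\maketitle

\section{Introduction}

An $n$-dimensional \emph{$pp$-wave} is a Lorentzian metric of the local form
\begin{equation}\label{pp}
g=\sum_{i=1}^{n-2}(\der x^i)^2+2\der u\,(\der r+h\,\der u),\qquad h=h(x^i,u).
\end{equation}
All scalars formed from its curvature tensor and the covariant derivatives
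of that tensor are zero. Spacetimes with this property are called \emph{VSI},
for vanishing scalar invariants \cite{PPCM,CMPP}. Among them the $pp$-waves
are very special: a general VSI spacetime has no parallel null line, and the
square of its Ricci endomorphism is not zero.

The \emph{ambient metric} of Fefferman and Graham \cite{FG} encodes an
$n$-dimensional conformal class $[g]$ in a Ricci-flat metric
$\tg=2\der(t\rho)\der t+t^2g_\rho$, with $g_0=g$, in dimension $n+2$. For even
$n$ its existence is obstructed by a tensor $\cO$. Both $\tg$ and $\cO$ come
from a nonlinear recursion that has been solved only in special cases, such as
conformally flat metrics, Einstein metrics and certain products of Einstein
metrics \cite{FG,GL}. Leistner and Nurowski \cite[Theorem 1]{LN} solved it for
real analytic $pp$-waves. With $\D=\sum_i\del_i^2$ their solution is
\begin{equation}\label{LN}
g_\rho=g+2\sum_{m\ge1}\frac{\D^mh}{m!\,p_m}\rho^m\,\der u^2,
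\qquad p_m=\prod_{i=1}^m(2i-n).
\end{equation}
For $n=2s$ the sum stops at $m=s-1$, and $\cO$ is a multiple of
$\D^sh\,\der u^2$.

This was extended to $pp$-waves of other signatures in \cite{ALN}, and then by
Anderson, Leistner, Lischewski and Nurowski \cite{ALLN} to \emph{null Ricci
Walker metrics}. These have a parallel totally null distribution $\cN$
containing the image of the Ricci tensor. If $\cN$ has rank one or
$\cN\hook R=0$, the equations for $g_\rho$ become linear and $\cO$ is a
multiple of $\Box^{s-1}Ric$, where $\Box=\nabla^c\nabla_c$
\cite[Corollary 1.1]{ALLN}. To our knowledge this is the most general
extension of \eqref{LN} so far. Further explicit ambient metrics, in
non-Lorentzian signatures, can be found in \cite{ALN,HSSTZ}.

In this paper we need no parallel distribution, we allow $Ric^2\neq0$ and
non-zero scalar curvature, and we make no assumption on the Weyl tensor. Let
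$n\ge3$, let $g$ have constant scalar curvature $2n(n-1)\lambda$, and let
\[
E=Ric-2(n-1)\lambda g
\]
be its trace-free Ricci tensor. We call $g$ \emph{Ricci-balanced} if, for all
$\nu\ge1$, every contraction of a product
\begin{equation}\label{prod}
\nabla^{m_1}E\otimes\dots\otimes\nabla^{m_\nu}E,\qquad m_i\ge0,
\end{equation}
with fewer than $\nu$ free indices vanishes. In Lorentzian signature this
holds as soon as the \emph{complete} contractions vanish
(Proposition~\ref{lorentz}). In particular, every VSI spacetime is
Ricci-balanced.

To state the result we fix the sign of the curvature by
$R_{ab}=g^{cd}R_{acbd}$. For symmetric $2$-tensors $k,l$ we put
$\Gamma(k)_{cab}=\frac12(\nabla_ak_{bc}+\nabla_bk_{ac}-\nabla_ck_{ab})$ and
\begin{gather*}
(Lk)_{ab}=\Box k_{ab}+2R_{acbd}k^{cd},\qquad
(k\circ l)_{ab}=k_{c(a}l_{b)}{}^c,\\
S(k,l)_{ab}=2k^{cd}\nabla_c\Gamma(l)_{dab}
+2\Gamma(k)^c{}_{d(a}\Gamma(l)^d{}_{b)c}.
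\end{gather*}
For $0\le j<m$ we define the following polynomials in $L$:
\[
L_m=L-4\lambda m(n-1-2m),\qquad
G_{m,j}=\frac{L_{j+1}L_{j+2}\cdots L_{m-1}}{\prod_{i=j+1}^m i(2i-n)}.
\]
Empty products are $1$, and we set $G_{m,j}=0$ if the denominator is zero.
Finally, let $q_0=-2E$, and for $m\ge1$ let $e_m=-2G_{m,0}E$ and
\begin{equation}\label{q}
q_m=\sum_{i+j=m}\big(S(e_i,e_j)-8\lambda ij\,e_i\circ e_j\big)
+2\sum_{i+j=m+1}ij\,e_i\circ e_j-2E\circ e_m,
\end{equation}
where $i,j\ge1$. None of these definitions is recursive. In
Sections~\ref{ambient} and \ref{conv} we prove

\begin{theorem}\label{main}
Let $g$ be a smooth Lorentzian metric of constant scalar curvature in
dimension $n\ge3$ for which all complete contractions of the products
\eqref{prod} vanish. More generally, let $g$ be Ricci-balanced of any
signature. Consider the formal series
\begin{equation}\label{formula}
\tg=2\der(t\rho)\der t+t^2(1+\lambda\rho)^2\Bigg(g+\sum_{m=1}^\infty
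\frac{\rho^m}{(1+\lambda\rho)^{2m}}\sum_{j=0}^{m-1}G_{m,j}\,q_j\Bigg).
\end{equation}
\begin{enumerate}
\item If $n$ is odd, then $\tg$ is the formal ambient metric of $[g]$.
\item If $n=2s$, then up to a non-zero factor depending only on $n$ the
obstruction tensor is
\begin{equation}\label{obstr}
\cO=\sum_{j=0}^{s-1}j!\,p_j\,L_{j+1}\cdots L_{s-1}\,q_j,
\end{equation}
and $\tg$ is a formal ambient metric if and only if $\cO=0$.
\item If $g$ is real analytic, then \eqref{formula} converges near $\rho=0$.
Its sum is Ricci-flat if $n$ is odd or $\cO=0$.
\end{enumerate}
\end{theorem}

For $pp$-waves, and in the two cases of \cite{ALLN} quoted above, only the
terms with $j=0$ are present (Examples~\ref{expp} and \ref{exwalker}). In
general the quadratic terms $q_j$, $j\ge1$, are needed. In
Section~\ref{gyr} we give, for each $n\ge5$, a VSI spacetime that is not
conformal to an Einstein metric, to a product of Einstein metrics or to a null
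Ricci Walker metric. It satisfies $\Box Ric=0$, and yet $\cO\neq0$ for every
even $n\ge6$.

Our second result removes the assumption of analyticity. Near each point of an
open dense set, a Lorentzian Ricci-balanced metric is Einstein or is a
\emph{Kundt metric}
\begin{equation}\label{kundt}
\begin{gathered}
g=\gamma_{ij}(x,u)\der x^i\der x^j
+2\der u\,\big(\der r+h(x,u,r)\der u+A_i(x,u,r)\der x^i\big)\\
\text{of constant scalar curvature, with }\
E=2E_{ui}\,\der u\,\der x^i+E_{uu}\,\der u^2 .
\end{gathered}
\end{equation}
Conversely, all these metrics are Ricci-balanced
(Proposition~\ref{kundtprop}). In Section~\ref{smooth} we prove

\begin{theorem}\label{smooththm}
Let $g$ be a smooth Lorentzian metric as in \eqref{kundt}.
\begin{enumerate}
\item If $n$ is even, then a smooth, exactly Ricci-flat ambient metric exists
near every point if and only if the tensor \eqref{obstr} vanishes.
\item If $n$ is odd, then near every point \eqref{formula} is the Taylor
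series of a smooth pre-ambient metric that is exactly Ricci-flat for
$\rho\ge0$.
\end{enumerate}
\end{theorem}

Among metrics of the form that we construct, the restriction to $\rho\ge0$ in
odd dimensions cannot be removed, even for $pp$-waves
(Proposition~\ref{sharp}). In the last section we read off the critical
$Q$-curvature from \eqref{formula}.

Several of our tools come from earlier work. Counting boost weights to exclude
high powers of the curvature is the method of \emph{balanced tensors} of
\cite{PPCM,CMPP}, from which we borrow our terminology. It was applied to
higher order field equations in \cite{HPP,KMPP}. The use of real invariant
theory to find an aligned null direction is due to Hervik \cite{Her}. The
factors $L_m$ occur in Matsumoto's formula for the linearised obstruction
tensor at an Einstein metric \cite{Mat}. The triangular structure of
Einstein's equations that we use in Section~\ref{smooth} is familiar from
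gyratons in anti-de Sitter space \cite{FZ}.

\section{The Fefferman-Graham ambient metric}\label{fg}

We recall what we need from \cite[Chapter 3]{FG}. A \emph{pre-ambient metric}
for $(M,g)$, in normal form, is a metric
\[
\tg=2\der(t\rho)\der t+t^2g_\rho,\qquad g_0=g,
\]
defined for $t>0$ and $(p,\rho)$ in a neighbourhood of $M\times\{0\}$ in
$M\times\rr$. It is an \emph{ambient metric} if it is Ricci-flat. We speak of
a \emph{formal ambient metric} if $g_\rho$ is a formal power series and
$Ric(\tg)$ vanishes to all orders in $\rho$.

The components of $Ric(\tg)$ with a $t$-index vanish identically. Let a prime
denote $\del_\rho$ and put $Z=g_\rho^{-1}g_\rho'$. By \cite[(3.17)]{FG} the
other components are
\begin{equation}\label{fgeq}
\begin{aligned}
\widetilde R_{ab}&=\big(\rho g_\rho''-\rho g_\rho'Z
+\tfrac12\rho(\tr Z)g_\rho'+(1-\tfrac n2)g_\rho'
-\tfrac12(\tr Z)g_\rho+Ric(g_\rho)\big)_{ab},\\
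\widetilde R_{a\rho}&=\tfrac12\big(\dv_{g_\rho}Z-\der\tr Z\big)_a,\\
\widetilde R_{\rho\rho}&=-\tfrac12(\tr Z)'-\tfrac14\tr(Z^2).
\end{aligned}
\end{equation}

If $n$ is odd, there is exactly one formal ambient metric in normal form. If
$n=2s$, one can achieve that $Ric(\tg)=O(\rho^{s-1})$ and that
$\rho^{1-s}\widetilde R_{ab}|_{\rho=0}$ is trace-free. This last tensor then
depends only on $g$. Up to a non-zero factor depending on $n$ it is the
\emph{obstruction tensor} $\cO$. It vanishes whenever $[g]$ has a smooth or a
formal ambient metric.

\section{Ricci-balanced metrics and their curvature}

The following reformulation is convenient. Indices are moved with $g$.

\begin{definition}
An \emph{admissible filtration} on $(M,g)$ is a sequence
$\cA^1\supset\cA^2\supset\cdots$ of real vector spaces of smooth tensor
fields, each graded by rank, such that
\begin{itemize}
\item[(F1)] each $\cA^\nu$ is stable under $\nabla$, contractions and
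permutations of indices, and $\cA^\mu\otimes\cA^\nu\subset\cA^{\mu+\nu}$;
\item[(F2)] every tensor of rank less than $\nu$ in $\cA^\nu$ is zero;
\item[(F3)] $E\in\cA^1$.
\end{itemize}
We write $\cT$ for the space of symmetric divergence-free $2$-tensors in
$\cA^1$.
\end{definition}

A metric of constant scalar curvature is Ricci-balanced if and only if it has
an admissible filtration. Indeed, in the smallest filtration with (F1) and
(F3), $\cA^\nu$ is spanned by the contractions of the products \eqref{prod}
with at least $\nu$ factors. We shall use (F2) in the following form:
\begin{equation}\label{rule}
\text{\emph{scalars in $\cA^1$, one-forms in $\cA^2$ and $2$-tensors in
$\cA^3$ vanish.}}
\end{equation}
Thus every symmetric $2$-tensor in $\cA^2$ belongs to $\cT$. By the contracted
Bianchi identity, so does $E$.

A \emph{boost} of a Lorentzian vector space is a one-parameter group that
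scales two null covectors with weights $+1$ and $-1$ and fixes their
orthogonal complement. It splits each tensor of rank $\nu$ into components
with integer weights between $-\nu$ and $\nu$. The next proof follows the idea
of \cite{Her}.

\begin{proposition}\label{lorentz}
A Lorentzian metric of constant scalar curvature is Ricci-balanced if and only
if all complete contractions of the products \eqref{prod} vanish.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Assume that it holds. Fix a point $p$ and
an integer $m$, and let $v=(E,\nabla E,\dots,\nabla^mE)_p$. By Weyl's theorem,
the $\mathrm O(n,\mathbb C)$-invariant polynomials without constant term are
spanned by complete contractions, so they vanish at $v$. Hence $0$ lies in the
closure of the orbit of $v$ under $\mathrm O(n,\mathbb C)$, and therefore
under $\mathrm{SO}(n,\mathbb C)$.

We apply the Hilbert-Mumford criterion over $\rr$ \cite{Bir,Kem}: if $0$ is in
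the closure of the complex orbit of a real vector $v$, for a real
representation of a connected reductive group defined over $\rr$, then some
algebraic one-parameter subgroup $\chi$ defined over $\rr$ satisfies
$\chi(\tau)v\to0$ as $\tau\to0$. The weight spaces of $\chi$ in $T^*_pM$ are
real, and those of positive weight span a totally null subspace. So a
non-trivial $\chi$ in $\mathrm{SO}(1,n-1)$ is a reparametrised boost.

We conclude that there is a boost for which $E,\dots,\nabla^mE$ have only
weights $\ge1$ at $p$. A contraction of $\nu$ such factors has only weights
$\ge\nu$. It therefore vanishes if its rank is less than $\nu$.
\end{proof}

The first part of the next proposition is a coordinate version of the lemma on
derivatives of balanced tensors, see for example \cite[Lemma 1]{KMPP}.

\begin{proposition}\label{kundtprop}
Every metric as in \eqref{kundt}, with $\gamma$ of any signature, is
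Ricci-balanced. Conversely, near each point of an open dense set, a Lorentzian
Ricci-balanced metric is Einstein or of the form \eqref{kundt}.
\end{proposition}

\begin{proof}
Let $g$ be as in \eqref{kundt}, on a coordinate box centred at the origin. By
\cite[(21), (26)]{PZ}, where $r$ has the opposite sign, we have
$R_{ri}=\frac12\del_r^2A_i$, and if this vanishes, the scalar curvature differs
from $2\del_r^2h$ by a function of $(x,u)$. Hence $\del_r^2A_i=0$ and
$\del_r^3h=0$.

Give weight $+1$ to $\der u$ and $\del_r$, weight $-1$ to $\der r$, $\del_u$
and the function $r$, and weight $0$ to $\der x^i$, $\del_i$ and all functions
of $(x,u)$. Let $\cB^\nu$ consist of the finite sums of tensor monomials in
these objects of total weight at least $\nu$. With $A^i=\gamma^{ij}A_j$, both
$g$ and
\[
g^{-1}=\gamma^{ij}\del_i\del_j+2\del_u\del_r-2A^i\del_i\del_r
+(A^iA_i-2h)\del_r^2
\]
lie in $\cB^0$. The coordinate derivative
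$\der x^i\otimes\del_i+\der r\otimes\del_r+\der u\otimes\del_u$ preserves
$\cB^\nu$, and its last summand maps $\cB^\nu$ to $\cB^{\nu+1}$. So the
Christoffel symbols and the curvature lie in $\cB^0$, and the $\cB^\nu$
satisfy (F1). Property (F2) is clear.

For a tensor $k=2\alpha_i\der x^i\der u+\beta\,\der u^2$ we have
$k^{ac}\del_bg_{ac}=0$, because $\der u^\sharp=\del_r$ and the $g_{rc}$ are
constant. Therefore
$(\dv k)_b=|\det\gamma|^{-1/2}\del_a(|\det\gamma|^{1/2}k^a{}_b)$, that is,
\[
\dv k=\del_r\alpha_i\,\der x^i
+\big(\dv_\gamma\alpha+\del_r(\beta-A^i\alpha_i)\big)\der u .
\]
So $k$ is divergence-free if and only if it has the form
\begin{equation}\label{bracket}
[\alpha,\phi]:=2\alpha_i\der x^i\der u
+\big(\phi+r(\alpha_i\del_rA^i-\dv_\gamma\alpha)\big)\der u^2,
\end{equation}
with functions $\alpha_i,\phi$ of $(x,u)$. This applies to $E$ and proves
(F3). It also shows that, for the filtration $\cB^\nu$, the space $\cT$
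consists exactly of the tensors \eqref{bracket}. Those in $\cB^2$ are the
$[0,\phi]$.

Now let $g$ be Lorentzian and Ricci-balanced. At a given point take the boost
from the proof of Proposition~\ref{lorentz}, with $m=2$, and let $\ell$ be its
covector of weight $+1$. Then $E=2\ell\alpha$ with $\alpha\perp\ell$. So
$E\circ E=|\alpha|^2\ell^2$, and if this vanishes, $E$ is a multiple of
$\ell^2$. Hence near each point of an open dense set either $E=0$, or one of
$E$ and $E\circ E$ has the form $T=\pm\kappa^2$. Here $\kappa$ is a smooth
nowhere vanishing one-form, proportional to $\ell$ at each point.

The tensor $\nabla^2T$ has only positive weights, so it vanishes if all its
arguments lie in $\ker\kappa$. For $X,Y\in\ker\kappa$ this gives
\[
0=(\nabla^2_{X,X}T)(Y,Y)=\pm2\big((\nabla_X\kappa)(Y)\big)^2 .
\]
Thus $\ker\kappa$ is integrable, $\kappa$ is locally a multiple of some
$\der u$, and $\nabla\der u$ vanishes on $\ker\der u\times\ker\der u$. Choose
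coordinates $(x^i,u,r)$ in which the null vector field $\der u^\sharp$ is
$\del_r$. Then $g(\del_r,\cdot)=\der u$ and
$\del_rg_{ij}=2\nabla\der u(\del_i,\del_j)=0$. Together with the form of $E$
this gives \eqref{kundt}.
\end{proof}

The basic fact about a Ricci-balanced metric is that the Ricci tensor is
exactly quadratic on the affine space $g+\cT$.

\begin{lemma}\label{ricci}
Let $g$ be Ricci-balanced with an admissible filtration, and let $k\in\cT$.
Then $\hat g=g+k$ is a metric with the same volume form as $g$, and
\begin{equation}\label{riceq}
2\big(Ric(\hat g)-2(n-1)\lambda\hat g\big)=2E-Lk+2E\circ k-S(k,k).
\end{equation}
Every symmetric $2$-tensor in $\cA^1$ has the same divergence for $\hat g$ as
for $g$. The operator $L$ preserves $\cT$ and $\cT\cap\cA^2$.
\end{lemma}

\begin{proof}
By \eqref{rule}, $k^3=0$ as an endomorphism. So $\det\hat g=\det g$ and
$\hat g^{-1}=g^{-1}-k+k^2$. The difference of the two Levi-Civita connections
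is $C^c{}_{ab}=\hat g^{cd}\Gamma(k)_{dab}$. It lies in $\cA^1$, and
$C^c{}_{cb}=0$ because the volume forms agree. For a symmetric $2$-tensor
$l\in\cA^1$ it follows that $\dv_{\hat g}l-\dv_gl$ is a one-form in $\cA^2$,
and hence zero. Moreover,
\[
Ric(\hat g)_{ab}=R_{ab}+\nabla_cC^c{}_{ab}-C^c{}_{da}C^d{}_{bc}
=R_{ab}+\nabla^c\Gamma(k)_{cab}-\tfrac12S(k,k)_{ab},
\]
where we have used $\dv k=0$ and dropped $2$-tensors in $\cA^3$. The Ricci
identity and $\dv k=0$ give
\begin{equation}\label{ricid}
\nabla^c\nabla_ak_{bc}=2(n-1)\lambda k_{ab}+E_a{}^ck_{bc}-R_{acbd}k^{cd}.
\end{equation}
Hence $2\nabla^c\Gamma(k)_{cab}=(4(n-1)\lambda k+2E\circ k-Lk)_{ab}$, which
proves \eqref{riceq}.

If $k\in\cT\cap\cA^\nu$, then \eqref{ricid} shows that $R_{acbd}k^{cd}$, and
with it $Lk$, lies in $\cA^\nu$. So the right-hand side of \eqref{riceq} lies
in $\cA^1$, and its $\hat g$-trace vanishes. Thus $\hat g$ has constant scalar
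curvature. By the Bianchi identity the tensor \eqref{riceq} is divergence-free
for $\hat g$, and hence for $g$. Since $E$, $E\circ k$ and $S(k,k)$ belong to
$\cT$, we obtain $\dv Lk=0$.
\end{proof}

\section{The Ricci-balanced ambient metric}\label{ambient}

For an Einstein metric one has $g_\rho=(1+\lambda\rho)^2g$. This suggests the
ansatz
\begin{equation}\label{ansatz}
\tg=2\der(t\rho)\der t+t^2\omega^2\big(g+k(\sigma)\big),\qquad
\omega=1+\lambda\rho,\quad \sigma=\frac{\rho}{\omega^2}.
\end{equation}
Here $k(0)=0$, and $k$ and its $\sigma$-derivatives take values in $\cT$. A dot
denotes $\del_\sigma$.

\begin{lemma}\label{ambric}
For the metric \eqref{ansatz} we have
$\widetilde R_{a\rho}=\widetilde R_{\rho\rho}=0$ and
$2\widetilde R_{ab}=\cE(k)_{ab}$, where
\begin{align*}
\cE(k)&=(D-L)k+2E+2E\circ k-S(k,k)
-2\sigma(1-4\lambda\sigma)\,\dot k\circ\dot k,\\
D&=2\sigma(1-4\lambda\sigma)\del_\sigma^2
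+\big(2-n+4(n-3)\lambda\sigma\big)\del_\sigma .
\end{align*}
\end{lemma}

\begin{proof}
Put $\hat g=g+k$, so that $g_\rho=\omega^2\hat g$ and
$Z=\frac{2\lambda}{\omega}\mathrm{Id}+\hat g^{-1}k'$. For each $\rho$ the last
summand lies in $\cA^1$. By \eqref{rule}, $\tr Z=2n\lambda/\omega$ and
$\tr(Z^2)=4n\lambda^2/\omega^2$. Then \eqref{fgeq} gives
$\widetilde R_{\rho\rho}=0$. By Lemma~\ref{ricci} it also gives
$2\widetilde R_{a\rho}=(\dv_{\hat g}k')_a=(\dv_gk')_a=0$.

Next, $k'\hat g^{-1}k'=k'\circ k'$ by \eqref{rule}, and so
\[
g_\rho'=2\lambda\omega\hat g+\omega^2k',\qquad
g_\rho''-g_\rho'Z=-2\lambda^2\hat g+\omega^2(k''-k'\circ k').
\]
As $Ric(g_\rho)=Ric(\hat g)$, the first line of \eqref{fgeq} becomes
\[
\omega^2\rho\,(k''-k'\circ k')
+\omega\big(n\lambda\rho+(1-\tfrac n2)\omega\big)k'
+Ric(\hat g)-2(n-1)\lambda\hat g .
\]
From $\sigma'=(1-\lambda\rho)/\omega^3$ and
$\sigma''=2\lambda(\lambda\rho-2)/\omega^4$ we get
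\begin{gather*}
\omega^2\rho\,(\sigma')^2=\sigma(1-4\lambda\sigma),\\
\omega^2\rho\,\sigma''+\omega\big(n\lambda\rho+(1-\tfrac n2)\omega\big)\sigma'
=1-\tfrac n2+2(n-3)\lambda\sigma .
\end{gather*}
The chain rule and \eqref{riceq} now give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
By Proposition~\ref{lorentz} we may assume that $g$ is Ricci-balanced. Fix any
admissible filtration. The series \eqref{formula} is \eqref{ansatz} with
\[
k=\sum_{m\ge1}k_m\sigma^m,\qquad k_m=\sum_{j=0}^{m-1}G_{m,j}q_j .
\]
By Lemma~\ref{ricci} the $e_m$ lie in $\cT$. Hence the $q_j$ with $j\ge1$ lie
in $\cT\cap\cA^2$, and so do the differences $k_m-e_m$. We may therefore apply
Lemma~\ref{ambric} to the partial sums of $k$, and it holds for $k$ as an
identity of formal series.

The nonlinearity is dealt with by the following observation. If we replace
each $e_i$ by $k_i$ in \eqref{q}, then $q_m$ changes by a $2$-tensor in
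$\cA^3$, so \emph{it does not change at all}. Since
\[
D\sigma^m=m(2m-n)\sigma^{m-1}+4\lambda m(n-1-2m)\sigma^m,
\]
the coefficient of $\sigma^m$ in $\cE(k)$ is therefore
\begin{equation}\label{rec}
(m+1)(2m+2-n)\,k_{m+1}-L_mk_m-q_m\qquad(m\ge0,\ k_0=0).
\end{equation}
Suppose that $2m+2\neq n$. Then $(m+1)(2m+2-n)G_{m+1,j}$ equals $L_mG_{m,j}$
for $j<m$, and it equals $1$ for $j=m$. So \eqref{rec} vanishes. This proves
(1).

If $n=2s$, only the coefficient with $m=s-1$ remains. Using
\[
G_{s-1,j}=\frac{j!\,p_j}{(s-1)!\,p_{s-1}}L_{j+1}\cdots L_{s-2},
\]
we find
\[
\cE(k)=-\frac{\sigma^{s-1}}{(s-1)!\,p_{s-1}}
\sum_{j=0}^{s-1}j!\,p_j\,L_{j+1}\cdots L_{s-1}\,q_j .
\]
The sum lies in $\cA^1$, so it is trace-free, and $\sigma=\rho+O(\rho^2)$. By
the description of the obstruction tensor in Section~\ref{fg}, this proves
(2).
\end{proof}

\begin{example}\label{expp}
The $pp$-wave \eqref{pp} has $\lambda=0$ and $E=-\D h\,\der u^2\in\cB^2$, so
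$q_m=0$ for $m\ge1$. The metric differs from the flat one by an element of
$\cB^2$. Hence $L$ acts on $\cT$ as the flat operator $\D+2\del_u\del_r$, and
\eqref{formula} reduces to \eqref{LN}.
\end{example}

\begin{example}\label{exwalker}
Let $g$ be a null Ricci Walker metric. If $\cN$ has rank one, then in Walker
coordinates $g$ has the form \eqref{kundt}, with $\lambda=0$ and
$E=[0,\phi]\in\cB^2$. If $\cN\hook R=0$, then $\cN$ is locally spanned by
parallel vector fields. These are Killing fields in the kernel of $E$, so they
annihilate every slot of $\nabla^mE$. As the last two slots of $\nabla^mE$
take values in $\cN$, a non-zero contraction of \eqref{prod} has at least
$2\nu$ free indices. In both cases $g$ is Ricci-balanced and $q_m=0$ for
$m\ge1$. This is the linear situation of \cite[Corollary 1.1]{ALLN}.
\end{example}

\section{Convergence in all dimensions}\label{conv}

Convergence of formal ambient metrics with analytic data is known in general
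\cite{FG}. For \eqref{formula} there is a short direct proof by the classical
method of Nagumo norms.

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
In analytic coordinates, extend $g$ and $g^{-1}$ holomorphically to a
neighbourhood of the closure of a small polydisc $U$. Let $\delta\le1$ be the
distance to $\del U$, and put $\|f\|_\nu=\sup_U\delta^\nu|f|$. Then
\begin{gather*}
\|f\|_{\nu+1}\le\|f\|_\nu,\qquad
\|f_1f_2\|_{\mu+\nu}\le\|f_1\|_\mu\|f_2\|_\nu,\\
\|\del_af\|_{\nu+1}\le \mathrm e\,(\nu+1)\|f\|_\nu .
\end{gather*}
The last inequality is Cauchy's estimate on a disc of radius
$\delta/(\nu+1)$.

Let $y_m$ be the largest of the norms $\|\cdot\|_{2m}$ of the components of
$k_m$, and let $m\ge1$. If $2m+2=n$, then $k_{m+1}=0$. Otherwise \eqref{rec}
vanishes, and $|(m+1)(2m+2-n)|\ge c\,m^2$ with $c=c(n)>0$. Write $q_m$ in terms
of the $k_i$. Each term of $L_mk_m+q_m$ contains either at most two
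derivatives or a numerical factor $O(m^2)$. So there is a constant $C$ with
\[
y_{m+1}\le C\Big(y_m+\sum_{i+j=m}y_iy_j+\sum_{i+j=m+1}y_iy_j\Big)
\qquad\text{for all }m\ge1 .
\]
By induction, $\sum y_m\sigma^m$ is majorised by the solution $Y$ of
\[
Y=y_1\sigma+C(\sigma Y+\sigma Y^2+Y^2),\qquad Y(0)=0,
\]
which is analytic by the implicit function theorem. Hence $\sum k_m\sigma^m$
converges uniformly on each compact subset of $U$ for small $|\sigma|$. The
last assertion of (3) follows from (1) and (2).
\end{proof}

\section{Smooth metrics that are not analytic}\label{smooth}

In this section $g$ is a smooth metric as in \eqref{kundt}, with $\gamma$
positive definite. We work near the origin with the filtration $\cB^\nu$, and
we let $\alpha$ and $\phi$ in \eqref{bracket} depend on $\sigma$. We call an
operator on vector-valued functions \emph{transversally elliptic} if it has
the form
\[
P=\gamma^{ij}\del_i\del_j+b^i\del_i+b,
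\]
with smooth matrix-valued functions $b^i,b$ of $(x,u)$. For such an operator
$u$ is only a parameter.

\begin{lemma}\label{triang}
There are transversally elliptic operators $P_1,P_2$ such that
\[
\cE([\alpha,\phi])=\big[(D-P_1)\alpha-f_1,\ (D-P_2)\phi-f_2(\alpha)\big].
\]
Here $f_1=f_1(x,u)$, and $f_2(\alpha)$ is a polynomial in $\alpha$ and its
derivatives with smooth coefficients. For each $m\ge1$, changing $\alpha$ by
$O(\sigma^m)$ changes $f_2(\alpha)$ by $O(\sigma^m)$.
\end{lemma}

\begin{proof}
As $L$ preserves $\cT$ and $\cT\cap\cB^2$, we have
$L[\alpha,\phi]=[P_1\alpha,P_2\phi+P_3\alpha]$ with linear differential
operators $P_1,P_2,P_3$ in $(x,u)$. The operator $\der u\otimes\del_u$ raises
the weight. So a term of $L[\alpha,\phi]$ with a $u$-derivative of $\alpha$
lies in $\cB^2$, and a term with a $u$-derivative of $\phi$ lies in $\cB^3$.
Hence $P_1$ and $P_2$ contain no $u$-derivatives.

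In coordinates, $(Lk)_{ab}$ is $g^{cd}\del_c\del_dk_{ab}$ plus terms of order
at most one in the components of $k$. At $r=0$, the components of
$k=[\alpha,\phi]$ and their first derivatives involve at most first
derivatives of $\alpha$ and $\phi$. So $P_1$ and $P_2$ have principal part
$\gamma^{ij}\del_i\del_j$.

The last three terms of $\cE(k)$ lie in $\cB^2$, and by \eqref{rule} they do
not involve $\phi$. A $\sigma$-derivative occurs in them only in
$\sigma(1-4\lambda\sigma)\dot k\circ\dot k$. This gives the last statement.
\end{proof}

The operator $D-P$ is hyperbolic for small $\sigma>0$ and elliptic for small
$\sigma<0$.

\begin{lemma}\label{linear}
Let $P$ be transversally elliptic, and let $f(\sigma,x,u)$ be smooth. Near the
origin the following hold.
\begin{enumerate}
\item If $f=O(\sigma^\infty)$, there is a smooth $w$ such that $w=0$ for
$\sigma\le0$ and $(D-P)w=f$ for $\sigma\ge0$.
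\item If $n=2s$ and $f=O(\sigma^s)$, there is a smooth $w=O(\sigma^s)$ such
that $(D-P)w=f$ for both signs of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After modifying $P$ and $f$ away from the origin we may assume that
$(x,u)$ ranges over a torus. With $\sigma=\tau^2/2$ we have
\[
D=(1-2\lambda\tau^2)\del_\tau^2+\tau^{-1}c(\tau)\del_\tau
\]
for a polynomial $c$. Fix $\tau_0\in(0,1)$ with $2|\lambda|\tau_0^2<1$. On
$[\varepsilon,\tau_0]$ the equation is a regular linear system of wave
equations in $(\tau,x)$ that depends smoothly on $u$. Let $w_\varepsilon$ be
its solution with zero Cauchy data at $\tau=\varepsilon$. Write $w_\mu$ for
the derivative of $w_\varepsilon$ in $(x,u)$ with multi-index $\mu$, and put
\[
N_m(\tau)^2=\sum_{|\mu|\le m}\int\Big((1-2\lambda\tau^2)|\del_\tau w_\mu|^2
+\gamma^{ij}\del_iw_\mu\cdot\del_jw_\mu+|w_\mu|^2\Big)\der x\,\der u .
\]
Since $P$ contains no $u$-derivatives, the commutators
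$[\del^\mu,P]w_\varepsilon$ with $|\mu|\le m$ are bounded in $L^2$ by a multiple
of $N_m$. Integration by parts therefore gives
\[
\del_\tau N_m^2\le 2C_m\big(\tau^{-1}N_m^2+N_m\|f(\tau)\|_{H^m}\big),
\]
with $C_m$ independent of $\varepsilon$. By Gronwall's inequality,
\[
N_m(\tau)\le C_m\int_0^\tau(\tau/\eta)^{C_m}\|f(\eta)\|_{H^m}\,\der\eta
=O(\tau^\infty),
\]
uniformly in $\varepsilon$. The Sobolev inequality and the equation give the
same bound for all derivatives of $w_\varepsilon$ in $(\tau,x,u)$. So, along a
sequence $\varepsilon\to0$, the $w_\varepsilon$ converge to a smooth solution
$w$ on $\tau>0$ whose derivatives are all $O(\tau^\infty)$. As a function of
$\sigma$, it extends smoothly by zero.

(2) Put $w=\sigma^sv$ and $f=\sigma^s\bar f$. Since $n=2s$, there are constants
$c_1,c_2$ with
\[
\sigma^{-s}D\sigma^s=2\sigma\del_\sigma^2+(n+2)\del_\sigma
-8\lambda\Theta^2+c_1\Theta+c_2,\qquad\Theta=\sigma\del_\sigma .
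\]
For $\sigma\le0$ write $\sigma=-|z|^2/2$ with $z\in\rr^{n+2}$. On functions of
$\sigma$ we have $\D_z=-2\sigma\del_\sigma^2-(n+2)\del_\sigma$ and
$\Theta=\frac12z\cdot\del_z$. The equation becomes
\[
\big(\D_z+P+8\lambda\Theta^2-c_1\Theta-c_2\big)v=-\bar f(-|z|^2/2,x,u).
\]
Near the origin this is an elliptic system in $(z,x)$, with smooth
coefficients and scalar principal part. On a sufficiently small ball its
Dirichlet form is coercive by the Poincar\'e inequality, uniformly for small
$u$. So the operator is a smooth family of isomorphisms
$H^{m+2}\cap H^1_0\to H^m$ for every $m$. Hence there is a unique solution $v$
with zero boundary values, and it is smooth in $(z,x,u)$.

By uniqueness $v$ is $\mathrm O(n+2)$-invariant. By Whitney's theorem
\cite{Whi}, a smooth function that is even in one variable is a smooth function
of the square of that variable and of the remaining ones. So $v$ comes from a
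smooth function of $(\sigma,x,u)$ defined in a full neighbourhood of the
origin. The error $f-(D-P)(\sigma^sv)$ is smooth and vanishes for $\sigma\le0$.
Part (1) removes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooththm}]
For even $n$ the condition $\cO=0$ is necessary by Section~\ref{fg}. Assume
that $n$ is odd or that $\cO=0$. By Borel's lemma there is a smooth family
$k=[\alpha,\phi]$ with Taylor series $\sum k_m\sigma^m$. By Theorem~\ref{main},
$\cE(k)=O(\sigma^\infty)$.

If $n=2s$, Lemma~\ref{linear}(2) provides a correction of $\alpha$ of order
$O(\sigma^s)$ that makes the first component in Lemma~\ref{triang} vanish. The
second component is then $O(\sigma^s)$. Applying Lemma~\ref{linear}(2) again,
we remove it by correcting $\phi$, which does not affect the first component.
Now $\cE(k)=0$ and $k(0)=0$, so \eqref{ansatz} is an ambient metric by
Lemma~\ref{ambric}.

If $n$ is odd, we take the same two steps with Lemma~\ref{linear}(1). The
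corrections are $O(\sigma^\infty)$, and we obtain $\cE(k)=0$ for $\sigma\ge0$,
that is, for $\rho\ge0$.
\end{proof}

\begin{proposition}\label{sharp}
Let $g$ be the $pp$-wave \eqref{pp} in odd dimension. If $g$ has a smooth
ambient metric with $g_\rho=g+[\alpha,\phi]$, Ricci-flat for both signs of
$\rho$, then $h$ is real analytic in $x$ for each $u$.
\end{proposition}

\begin{proof}
Here $\sigma=\rho$, $f_1=0$ and $P_1=P_2=\D$, by Example~\ref{expp}. Let $w$ be
smooth and satisfy
\begin{equation}\label{epd}
2\rho w''+(2-n)w'=\D w\qquad\text{for }\rho\le0 .
\end{equation}
Then $\del_\rho^jw=\D^jw/p_j$ at $\rho=0$ for all $j$. With $m=(n-1)/2$, the
function $v=\del_\rho^mw$ satisfies $2\rho v''+v'=\D v$. So $v(-z^2/2,x,u)$ is
harmonic in $(z,x)\in\rr\times\rr^{n-2}$, and hence analytic in these variables.

We apply this first to $w=\alpha_i$, which vanishes at $\rho=0$ and therefore
does so to infinite order. It follows that $\alpha=0$ for small $\rho\le0$.
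Then $w=2h+\phi$ solves \eqref{epd}. So $\D^mh$ is analytic in $x$, and by
elliptic regularity so is $h$.
\end{proof}

We make no claim about smooth ambient metrics that are not of this form.

\section{Gyratons that are not conformally Einstein}\label{gyr}

We now consider the \emph{gyratons}
\begin{equation}\label{gyraton}
g=\sum_{i=1}^{n-2}(\der x^i)^2+2\der u\,(\der r+h\,\der u+A),
\qquad A=A_i\der x^i,
\end{equation}
where $h$ and the $A_i$ are functions of $(x,u)$ and $\del_iA_i=0$. Repeated
indices are summed. As $g$ differs from the flat metric by an element of
$\cB^1$, its Christoffel symbols and curvature lie in $\cB^1$. In particular it
is VSI. With $F_{ij}=\del_iA_j-\del_jA_i$ one has \cite[(20)--(25), (35)]{PZ}
\begin{equation}\label{gyrric}
Ric=-\D A\,\der u+\big(\tfrac14F_{ij}F_{ij}-\D h\big)\der u^2,\qquad
R_{uijl}=\tfrac12\del_iF_{jl}.
\end{equation}

Let $k=2\alpha\,\der u+\phi\,\der u^2$ be independent of $r$, with
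$\del_i\alpha_i=0$, and put $f_{ij}=\del_i\alpha_j-\del_j\alpha_i$. Then $g+k$
is again a gyraton. Comparing \eqref{gyrric} with \eqref{riceq}, we obtain all
the ingredients of Theorem~\ref{main}:
\begin{equation}\label{gyrops}
\begin{gathered}
Lk=2\D\alpha\,\der u+(\D\phi-F_{ij}f_{ij}-\alpha_i\D A_i)\,\der u^2,\\
S(k,k)=-\tfrac12f_{ij}f_{ij}\,\der u^2,\qquad
k\circ k=\alpha_i\alpha_i\,\der u^2 .
\end{gathered}
\end{equation}
Moreover $Lk=\Box k$, because $\del_r$ is parallel.

\begin{proposition}
Let $n\ge5$ and $\psi=\mathrm e^{x^1}\cos x^2$. Let $g$ be the metric
\eqref{gyraton} with
\[
A=\tfrac12(x^3)^2\der\psi,\qquad
h=\tfrac1{32}\big(4(x^3)^2-1\big)\mathrm e^{2x^1}.
\]
Then $\Box Ric=0$. If $n$ is odd, the ambient metric is given by
\[
g_\rho=g+\frac{2\rho}{n-2}Ric+\frac{n-4}{n-2}
\sum_{m=2}^\infty\frac{4^{m-2}\rho^m}{m!\,p_m}\ \mathrm e^{2x^1}\der u^2 .
\]
If $n=2s$, then $\cO=4^{s-2}\frac{n-4}{n-2}\,\mathrm e^{2x^1}\der u^2\neq0$. On
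no open set is $g$ conformal to a null Ricci Walker metric or to a metric with
vanishing Cotton tensor. In particular, it is not conformal to an Einstein
metric or to a product of Einstein metrics.
\end{proposition}

\begin{proof}
We have $\D A=\der\psi$, $F=x^3\der x^3\wedge\der\psi$ and
$|\der\psi|^2=\mathrm e^{2x^1}$. So
\[
E=Ric=-\der\psi\,\der u-\tfrac18\mathrm e^{2x^1}\der u^2,
\]
and \eqref{gyrops} gives $LE=0$ and $S(E,E)=0$. Hence $e_1=\frac2{n-2}E$, and
$e_m=q_m=0$ for $m\ge2$, while
\[
q_1=(4-n)\,e_1\circ e_1=\frac{4-n}{(n-2)^2}\,\mathrm e^{2x^1}\der u^2,\qquad
Lq_1=4q_1 .
\]
The formulae for $g_\rho$ and $\cO$ now follow from Theorem~\ref{main}.

The Weyl tensor $W$ and the Cotton tensor $C$ lie in $\cB^1$. By
\eqref{gyrric},
\[
2W_{uijl}=\big(\del_iF-\tfrac1{n-2}\der x^i\wedge\der\psi\big)_{jl}.
\]
It suffices to work on the dense set where
$2W_{u231}=x^3\del_1\del_2\psi$ is not zero.

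Suppose that $\mathrm e^{2\Upsilon}g$ has a parallel null line $\cN$. If
$\cN\neq\rr\del_r$ at some point, consider the boost for which $\der u$ has
weight $+1$ and $\cN^\flat$ has weight $-1$. Then $W$ has only positive
weights, because $W\in\cB^1$. It also has only non-positive weights, because the
curvature of $\mathrm e^{2\Upsilon}g$ lies in the symmetric square of the
stabiliser algebra of $\cN$. This contradicts $W\ne0$. So $\cN=\rr\del_r$, and
the transformation law of the connection shows that
\[
(\del_r\Upsilon)X-\der u(X)\operatorname{grad}\Upsilon\in\rr\del_r
\qquad\text{for all }X .
\]
This forces $\Upsilon=\Upsilon(u)$. The Ricci tensor then changes only by a
multiple of $\der u^2$, so its square is still non-zero. Thus
$\mathrm e^{2\Upsilon}g$ is not a null Ricci Walker metric.

Suppose now that $g$ is conformal to a metric with vanishing Cotton tensor. Then
$C_{abc}=Y^dW_{dabc}$ for some vector field $Y$ \cite{GN}. The component
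$C_{231}=0$ gives $Y^u=0$. The components $C_{jui}$ are a fixed non-zero
multiple of $\del_i\del_j\psi$. So there is a constant $c\neq0$ with
\[
Y\hook\big(\del_iF-\tfrac1{n-2}\der x^i\wedge\der\psi\big)
=c\,\der(\del_i\psi).
\]
For $i=3$ this gives $Y^3=0$ and $Y(\psi)=0$. For $i=1,2$ the
$\der x^3$-component gives $Y(\del_i\psi)=0$. So $Y^1=Y^2=0$, since the Hessian
of $\psi$ in $(x^1,x^2)$ is invertible. But then, for $i=1$, the left-hand side
vanishes and the right-hand side does not.
\end{proof}

\section{The critical $Q$-curvature}

It was shown in \cite{LN} that the critical $Q$-curvature of a $pp$-wave is
zero. Theorem~\ref{main} extends this as follows. We normalise $Q_n$ to be
$(n-1)!$ on the unit sphere.

\begin{corollary}
A Ricci-balanced metric in dimension $n=2s$ has $Q_n=(n-1)!\,(2\lambda)^s$.
\end{corollary}

\begin{proof}
By \cite{FH}, $Q_n$ is a constant multiple of $\widetilde\Box^s\log t$ at $t=1$,
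$\rho=0$. Here $\widetilde\Box$ is the Laplacian of a pre-ambient metric that is
Ricci-flat to the order described in Section~\ref{fg}. We may use
\eqref{formula}, whether or not $\cO$ vanishes. By Lemma~\ref{ricci},
$\det g_\rho=(1+\lambda\rho)^{2n}\det g$. So $\widetilde\Box$ acts on functions
of $(t,\rho)$ exactly as it does for a space of constant curvature $2\lambda$,
and the two $Q$-curvatures agree.
\end{proof}

\end{document}
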